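\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title{\bf The Integration Constant of the Glueball Superpotential as a Ratio of Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Konishi anomaly determines the glueball superpotential of an $\mathcal N=1$ gauge theory up to a term independent of the couplings. Nakayama proposed a formula for the coefficient of $S\log S$ in this term, assuming the Intriligator--Leigh--Seiberg linearity principle. We derive the formula, its extension to all orders in $S$, and the principle itself from a Ward identity, for any simple group and for massless or chiral matter. We then determine the remaining part of the constant, linear in $S$, for a class of theories that includes chiral ones of arbitrarily large Dynkin index. It is given by a ratio of two Pfaffians, with one formula for all gauge groups. Finally, we show that a vacuum missed by the glueball superpotential has $S=0$ if it persists when $\Lambda$ is varied, and that this can fail otherwise.
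\end{abstract}

\section{Introduction}

Much of the vacuum structure of an $\mathcal N=1$ gauge theory is encoded in an effective superpotential $W_{eff}(S,g,\Lambda)$ for the glueball superfield \cite{VY,DV}. The Konishi anomaly \cite{K,CDSW} gives its derivatives with respect to the couplings in $W_{tree}=\sum_I g_IO_I$. It leaves open a function of $S$ and $\Lambda$, the integration constant. The usual way to fix this function is to deform the theory until it has a vacuum with pure glue at low energy, solve the deformed theory, and remove the deformation \cite{BINOR,GW}.

Let the gauge group $G$ be simple, with dual Coxeter number $h$. Let the matter representation $V$ be anomaly free, with total Dynkin index $T=\sum_i n_i$, where $n_i=\frac12$ for a fundamental of $SU(N_c)$. We write $q=\Lambda^{3h-T}$ for the instanton factor in the $\overline{DR}$ scheme.

As an example, take $SU(N_c)$ with one flavor and $W_{tree}=\lambda M^2$, where $M=\tilde QQ$. The anomaly and dimensional analysis give
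\begin{equation}
W_{eff}=-CS(\log S-1)+S\log(c\,q),\qquad c\propto\lambda^{1/2}. \label{form}
\end{equation}
Two numbers are unknown: $C$, and the coefficient in $c$. Nakayama \cite{N} found a shortcut to the first, which he called the effective gauge degrees of freedom. If $\langle W_{tree}\rangle=b_1S+O(S^2)$, his formula is
\begin{equation}
C=h-T+b_1. \label{nak}
\end{equation}
Here it gives $C=N_c-\frac12$. It does not give $c=\sqrt{2\lambda}$, which was obtained in \cite{BINOR} as a massless limit. Since the vacua satisfy $S^C=cq$, both numbers are needed to know the condensate.

The derivation in \cite{N} assumes the Intriligator--Leigh--Seiberg (ILS) linearity principle \cite{ILS}, and a direct proof is posed there as an open problem. That paper also exhibits vacua which are not stationary points of any $W_{eff}$, and conjectures that such vacua always have $S=0$. We obtain three results.

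\begin{enumerate}
\item Formula (\ref{nak}) is the first-order term of an exact identity that holds for any $G$, $V$ and $W_{tree}$. The same identity implies the ILS principle (Theorem 1).
\item In a large class of theories the whole of $W_{eff}$, including $c$, is given by a closed formula (Theorem 2, our main result). No deformation or limit is needed. For instance, the chiral $E_6$ theory with one $\mathbf{27}$ and the cubic superpotential has $S^{11}=\lambda^2q/1728$.
\item The conjecture on missing vacua is false as stated. Under a finiteness assumption it is true for vacua that persist when $\Lambda$ is varied (Theorem 3).
\end{enumerate}

Let us place these among earlier results. Tachikawa \cite{T} derived the ILS principle from the Dijkgraaf--Vafa diagrams. His derivation needs non-chiral matter with mass terms and, for $T\neq h$, the absence of dynamical constraints among the basic invariants. Theorem 1 needs neither. Its ingredients are standard. The anomalous R symmetry is used in a similar way in \cite{CDSW,FKW}, and the role of the Legendre transform in linearity is explained in \cite{F}.

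Theorem 2 rests on gaugino condensation in an unbroken subgroup \cite{ADS,MOS}, with the scale matching rules of Finnell and Pouliot \cite{FP} and the pure glue condensates of Davies, Hollowood and Khoze \cite{DHK}. Dotti, Manohar and Skiba \cite{DMS} classified the theories with $T<h$ and analyzed their dynamical superpotentials case by case. The new point here is that the matching can be done once for all groups, as an explicit rational function of the fields. This function fixes both the normalization and the relative phases of different condensates. Throughout, we work at the usual level of holomorphy arguments and state the inputs we use.

Section 2 derives the first two theorems and applies them. Section 3 treats the missing vacua. Section 4 summarizes the results and lists what is left open.

\section{Effective gauge degrees of freedom and the finite term}

We consider holomorphic families of supersymmetric vacua, along which $g_I$ and $q$ may vary. Chiral operators and their expectation values are denoted by the same symbols. We use three standard facts \cite{S,CDSW}, none of which refers to a mass term.

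\begin{itemize}
\item[(A)] The couplings are sources. The one-form
\[
\Theta=\sum_I O_I\,dg_I+S\,d\log q
\]
is the differential of the vacuum value of the superpotential, and so is closed.
\item[(B)] The anomalous R symmetry under which the matter superfields are neutral maps vacua to vacua, by
\[
(g_I,\,q,\,O_I,\,S)\to(tg_I,\,t^{h-T}q,\,O_I,\,tS).
\]
\item[(C)] Chiral expectation values factorize. If $O_I$ is a polynomial in basic invariants $X^A$, its value is the same polynomial in the values of the $X^A$.
\end{itemize}

\paragraph{Theorem 1.}
\emph{On any family of vacua the following hold.}

\emph{(a) $\Theta=dW_{low}$, where $W_{low}=W_{tree}+(h-T)S$.}

\emph{(b) If $S$ varies at fixed $g$, then}
\begin{equation}
W_{eff}-S\frac{\partial W_{eff}}{\partial S}=W_{tree}(S,g)+(h-T)S. \label{ode}
\end{equation}
\emph{If $W_{tree}=\sum_\alpha b_\alpha S^\alpha$, with fractional or negative exponents allowed, then}
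\begin{equation}
W_{eff}=-CS(\log S-1)+S\log(c\,q)+\sum_{\alpha\neq1}\frac{b_\alpha}{1-\alpha}S^\alpha,
\qquad C=h-T+b_1, \label{series}
\end{equation}
\emph{where $c$ depends only on $g$.}

\emph{(c) Near a generic point with $S\neq0$ we have $qS^{T-h}=\Delta(X)$, where $\Delta$ has no explicit dependence on $g$ or $q$. For $T\neq h$ the vacua are stationary points of}
\begin{equation}
W_{tree}(X)+(h-T)\big(q/\Delta(X)\big)^{1/(h-T)} \label{ils}
\end{equation}
\emph{on the manifold swept out by $X$. For $T=h$ they are stationary points of $W_{tree}$ subject to $\Delta(X)=q$.}

\paragraph{Proof.}
Enlarge the family by the parameter $t$ of (B). On the larger family the one-form is $t\,\Theta+W_{low}\,dt$. By (A) it is closed, so $dt\wedge(\Theta-dW_{low})=0$. This proves (a).

For (b), let $\hat q(S,g)$ be the value of $q$ at which the condensate equals $S$. The glueball superpotential is the Legendre transform of $W_{low}$ with respect to $\log q$:
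\begin{equation}
W_{eff}(S,g,q)=W_{low}(S,g)+S\log\frac{q}{\hat q(S,g)}. \label{leg}
\end{equation}
Indeed, (a) gives
\begin{equation}
dW_{eff}=\sum_IO_I\,dg_I+S\,d\log q+\log(q/\hat q)\,dS. \label{dweff}
\end{equation}
So this is the function whose coupling derivatives are computed from the Konishi anomaly, and whose stationary points are the vacua. Equations (\ref{leg}) and (\ref{dweff}) give (\ref{ode}). Integrating term by term gives (\ref{series}), since the homogeneous solutions of (\ref{ode}) are the multiples of $S$.

For (c), expand (a) and cancel $\sum O_I\,dg_I$ on the two sides. Using (C),
\begin{equation}
S\,d\log\big(qS^{T-h}\big)=\sum_Ig_I\,dO_I=\sum_A\frac{\partial W_{tree}}{\partial X^A}\,dX^A. \label{key}
\end{equation}
There is no $dg_I$ on the right. Near a generic point, the map from the family to $X$-space has constant rank, and (\ref{key}) shows that $qS^{T-h}$ is constant on its fibers. It is therefore a function $\Delta(X)$ on the image, however many couplings the family contains. Equation (\ref{key}) then reads $d_XW_{tree}=S\,d\log\Delta$, which is the stated stationarity condition. For $T=h$, the Lagrange multiplier is $S$. \hfill$\square$

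\medskip

Part (c) is the ILS principle, branch by branch. Part (b) contains (\ref{nak}).

If charges $r_i$ can be assigned to the fields so that every term of $W_{tree}$ has charge $2$, the anomaly equations need not even be solved. Summing the relations $\phi_i\,\partial W_{tree}/\partial\phi_i=2n_iS$ with weights $r_i$ gives $W_{tree}=S\sum_i n_ir_i$. Hence (\ref{form}) is exact, with
\begin{equation}
C=h+\sum_in_i(r_i-1). \label{anom}
\end{equation}

By (\ref{dweff}), $\partial\log c/\partial g_I$ is the coefficient of $S$ in $O_I$. One pure number therefore remains unknown on each branch. We now compute it.

\paragraph{The class of theories.}
Split the matter as $V=V'\oplus U$, with fields $v$ and $u$. The case $U=0$ is allowed. Let $T'$ be the index of $V'$ and put $N=h-T'$. Let $\fs$ be the $SU(2)$ of the highest root, with generators $e$, $f=e^\dagger$ and $\tau=[e,f]$. This is the subgroup used to embed an instanton in $G$ \cite{BCGW}. We make two assumptions.

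\begin{itemize}
\item[(H1)] A generic D-flat point of $V'$ leaves unbroken a nonzero sum of simple algebras $\fh=\fh^{(1)}\oplus\dots\oplus\fh^{(\ell)}$, each embedded with index one. All components of $V'$ charged under $\fh$ are eaten.
\item[(H2)] $U$ contains only singlets and doublets of $\fs$, and
\[
W_{tree}=W_0(v)+J(v)\cdot u+\tfrac12m(v)(u,u).
\]
Here $W_0$, $J$ and $m$ are polynomials, arbitrary apart from gauge invariance, and $m(v)$ is invertible for generic $v$.
\end{itemize}

According to the classification in \cite{DMS}, (H1) holds with $V'=V$ in all anomaly-free theories with $T\le h-2$, with two exceptions. These are $Spin(10)$ with one spinor, and $SU(2n+1)$ with an antisymmetric tensor and $2n-3$ antifundamentals. There is no bound on the index of $U$. Also, $U$ may be chiral, since $m$ depends on $v$.

Let $\Omega\subset V'$ be the union of the complexified gauge orbits through the generic D-flat points at which $m$ is invertible. By (H1) and the slice theorem \cite{L}, $\Omega$ is Zariski open and its orbits are closed.

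\paragraph{The formula.}
A subscript $k$ on a vector space denotes the eigenspace $\tau=k$. The space $\fg_1$ has dimension $2h-4$ and carries the symplectic form defined by $[\xi,\eta]=\omega(\xi,\eta)e$. Choose a basis $\xi_a,\eta_a$ of $\fg_1$ with
\[
[\xi_a,\eta_b]=\delta_{ab}\,e,\qquad[\xi_a,\xi_b]=[\eta_a,\eta_b]=0.
\]
For an $\fs$-invariant vector $v\in V'_0$ define
\begin{equation}
\Pi(v)=\sum_{a=1}^{h-2}(\xi_av)\wedge(\eta_av)\in\Lambda^2V'_1,\qquad
\mathcal M(v)=m(v)(f\,\cdot\,,\,\cdot\,)\in\Lambda^2U_1^*.
\end{equation}
The bivector $\Pi$ does not depend on the choice of $\xi_a,\eta_a$. The form $\mathcal M$ is antisymmetric because $m(v)$ is symmetric and $\fs$-invariant. Put
\begin{equation}
P(v)=\frac{\Pf\mathcal M(v)}{\Pf\Pi(v)}. \label{P}
\end{equation}
The Pfaffians are taken in bases of canonically normalized fields, and an empty Pfaffian is $1$. A change of these bases multiplies $P$ by a constant phase, which we absorb in the origin of the theta angle.

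Pure glue with group $H$ has $S^{h(H)}=\kappa(H)\,q_H$. Table 1 of \cite{DHK}, whose Pauli--Villars scale equals the $\overline{DR}$ scale \cite{FP}, gives
\begin{equation}
\begin{array}{c|cccccccc}
H&SU(n)&Spin(n)&Sp(n)&G_2&F_4&E_6&E_7&E_8\\ \hline
\kappa&1&2^{6-n}&2^{n-1}&\frac34&\frac1{54}&\frac1{1728}&\frac1{2^{14}3^6}&\frac1{2^{26}3^{12}5^5}
\end{array} \label{kappa}
\end{equation}
where $Sp(n)$ has rank $n$.

For $v\in\Omega$, let $v_j\in V'_0$ be a gauge transform of $v$ for which $\fs$ lies in the $j$th unbroken factor. It exists because the embedding index is one and all long roots are conjugate. Finally, set
\begin{equation}
w(v)=W_0-\tfrac12m^{-1}(J,J),\qquad F(v)=\sum_{j=1}^\ell\big[\kappa\,P(v_j)\big]^{1/N}.
\end{equation}

\paragraph{Theorem 2.}
\emph{Assume (H1) and (H2). Then the $\fh^{(j)}$ are isomorphic, with dual Coxeter number $N$ and a common $\kappa$. The supersymmetric vacua in $\Omega$ are the stationary points of $w+Nq^{1/N}F$, for the various choices of roots in $F$, and they have $S=q^{1/N}F$. On each branch with $F\neq0$ on which $S$ varies, the exact glueball superpotential is}
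\begin{equation}
\boxed{\;W_{eff}=\operatorname*{ext}_{v\in\Omega}\Big\{w(v)+S\log\big[q\,F(v)^N\big]\Big\}-NS(\log S-1)\;} \label{main}
\end{equation}
\emph{with no undetermined constant. When $\fh$ is simple, $F^N=\kappa P$.}

\paragraph{Proof.}
\emph{Step 1: the Pfaffian is a determinant of masses.} Take a D-flat $v\in\Omega$ with $\fs\subset\fh^{(j)}$, and let $h_j$ be the dual Coxeter number of this factor. Under $\fs$, the algebra $\fg$ consists of one triplet, $2h-4$ doublets, and singlets. The same holds for $\fh$, with $h_j$ in place of $h$. By (H1), $V'$ is $\fg/\fh$ plus $\fh$-singlets. So $V'$ consists of singlets and $2(h-h_j)$ doublets of $\fs$. Each doublet has index $\frac12$, and hence $h_j=N\ge2$.

Normalize the invariant form on $\fg$ by $(e,f)=1$, and use the hermitian product $(\xi^\dagger,\eta)$. Then $\omega(\xi,\eta)=(\xi,[\eta,f])$. The map $\eta\mapsto[\eta,f]$ is an isometry from $\fg_1$ to $\fg_{-1}$ and preserves $\fh$. We can therefore choose $\xi_a,\eta_a$ orthonormal, with the last $N-2$ pairs spanning $\fh\cap\fg_1$ and the first $T'$ pairs spanning its orthogonal complement $\mathfrak n$. The last pairs annihilate $v$. In terms of the isomorphism $A:\mathfrak n\to V'_1$, $A\xi=\xi v$, we get
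\begin{equation}
|\Pf\Pi(v)|=|\det A|. \label{detA}
\end{equation}

\emph{Step 2: one loop is exact.} Assign R charge $0$ to $v$ and $1$ to $u$. The couplings then transform as
\[
(W_0,\,J,\,m,\,q)\to(t^2W_0,\,tJ,\,m,\,t^{2N}q),
\]
and $v$ is unchanged. Any given $v\in\Omega$ can thus be studied at $t\to0$, where the heavy vector multiplets and $u$ can be integrated out at weak coupling. What remains is pure glue with algebra $\fh$, coupled to the neutral moduli.

Corrections to the F-terms of this theory carry non-negative integer powers of $W_0$, $J$ and $q$, whose R charges are $2$, $1$ and $2N\ge4$. The superpotential has charge $2$ and the gauge couplings have charge $0$. So neither receives instanton corrections, the gauge couplings do not depend on $W_0$ or $J$, and no term of higher than second order in the field strength occurs. By the perturbative non-renormalization theorems \cite{SV,S}, the superpotential is its tree value $w(v)$ and the gauge couplings are given by one loop.

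\emph{Step 3: the modulus of the low-energy scale.} The vector mass-squared matrix on $\mathfrak n$ is a universal multiple of
\[
\langle\xi v,\eta v\rangle+\langle\eta^\dagger v,\xi^\dagger v\rangle.
\]
The two terms differ by the D-term $\langle v,[\xi^\dagger,\eta]v\rangle=0$, so this matrix is a universal multiple of $A^\dagger A$. The doublets in $U$ have mass matrix $\mathcal M$.

Since $\fs$ has index one in $\fh^{(j)}$, the threshold correction for $\fh^{(j)}$ can be computed by counting $\fs$-doublets. A doublet of heavy vector multiplets lowers the beta function coefficient by one, and a massive pair of chiral doublets raises it by one. In $\overline{DR}$ the couplings are matched at the masses, with no further factor \cite{FP}. Therefore
\begin{equation}
|q_j|=\gamma^{T'}\,|q|\,\frac{|\Pf\mathcal M|}{|\det A|}, \label{match}
\end{equation}
where $\gamma>0$ is independent of $G$ and $V$. As usual, the powers of the gauge coupling in the masses are absorbed in the holomorphic scales.

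To find $\gamma$, take SQCD with
\begin{equation}
e=E_{12},\qquad\xi_a=E_{1a},\qquad\eta_a=E_{a2}\qquad(a\ge3). \label{sun}
\end{equation}
Then $\Pi$ pairs the quarks with the antiquarks through the meson matrix, and $\Pf\Pi=\pm\det M$. The matching $q_j=q/\det M$ of \cite{FP} gives $\gamma=1$.

\emph{Step 4: the phase.} For $v\in\Omega\cap V'_0$, let $\sigma(v)$ be the $N$th power of the condensate of the factor that contains $\fs$. This is a holomorphic function. Its domain is connected, being the complement of a proper subvariety in a vector space. The type of the factor is locally constant, and the domain contains every $v_j$. Hence all the $\fh^{(j)}$ are isomorphic.

Let $\mathcal Z$ be the connected complexified centralizer of $\fs$. The function $\sigma$ is $\mathcal Z$-invariant. So is $P$, because a generator $z$ of $\mathcal Z$ changes $\log P$ by
\[
-\tr_{V'_1}z-\tr_{U_1}z=-\tfrac12\tr_V(z\tau^2),
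\]
and this vanishes by the cancellation of the gauge anomaly.

Now minimize the norm on the closure of a $\mathcal Z$-orbit. At the minimum the D-terms of $\mathcal Z$ vanish. The other D-terms vanish because the point is $\fs$-invariant. The point stays in $\Omega$ because gauge orbits there are closed. So (\ref{detA}) and (\ref{match}) apply, and $\sigma/(\kappa qP)$ has modulus one on all of $\Omega\cap V'_0$. A holomorphic function of constant modulus on a connected set is constant. A single choice of the origin of the theta angle therefore gives
\begin{equation}
S_j^N=\kappa\,q\,P(v_j)\qquad\text{for all }j.
\end{equation}

\emph{Step 5: the Legendre transform.} Gaugino condensation adds $N\sum_jS_j$ to the superpotential. The total is $w+Nq^{1/N}F$, and $S=q\,\partial W/\partial q=q^{1/N}F$. The right side of (\ref{main}) is $S\log q$ plus a term independent of $q$. Extremizing it over $S$ at fixed $v$ returns $w+Nq^{1/N}F$. It is therefore the Legendre transform (\ref{leg}). \hfill$\square$

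\medskip

We first test the formula on known results, and then apply it to exceptional chiral theories. When (\ref{form}) is exact, the vacuum equation $S^N=qF^N$ takes the form $S^C=cq$, and both numbers can be read from it.

\paragraph{SQCD with one flavor.}
For $N_c\ge3$ we have $N=N_c-1$, $\kappa=1$ and $P=1/M$. With $w=\lambda M^2$ the extremum is at $2\lambda M^2=S$. Thus $S^{N_c-1/2}=\sqrt{2\lambda}\,q$, in agreement with \cite{BINOR}.

\paragraph{Chiral $SU(2n)$.}
Let $V'$ be an antisymmetric tensor $X$ and let $U$ consist of $2n-4$ antifundamentals, with
\[
W_{tree}=g\Pf X+\sum_{I<J}y_{IJ}X^{ab}\bar Q^I_a\bar Q^J_b.
\]
The unbroken group is $Sp(n)$, so $N=n+1$ and $\kappa=2^{n-1}$. An element of $V'_0$ is $X=s\,e_1\wedge e_2+Y$, with $Y$ supported on the indices $a\ge3$. In the basis (\ref{sun}),
\[
\xi_aX=\sum_bY^{ab}\,e_1\wedge e_b,\qquad\eta_aX=s\,e_1\wedge e_a.
\]
So $\Pi=-2sY$ and $\mathcal M=\pm sy$. Up to a sign,
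\begin{equation}
\kappa P=2^{n-1}\frac{s^{n-2}\Pf y}{(2s)^{n-1}\Pf Y}=\frac{\Pf y}{\Pf X}.
\end{equation}
The extremum is at $g\Pf X=S$, which gives $S^{n+2}=q\,g\Pf y$. For $n=3$ this is the $SU(6)$ result of \cite{BINOR}, whose exponent was rederived in \cite{N}. The gauge boson factor $2^{n-1}$ has cancelled against $\kappa$.

\paragraph{Two checks on exceptional groups.}
For irreducible $V'$ there is a quick way to evaluate $\Pf\Pi$. Suppose that $\fg/\fh=\bigoplus\rho$, and that $\|\xi v\|^2=\nu_\rho\|\xi\|^2$ on $\rho$ at a D-flat point. Let $n(\rho)$ be the Dynkin index of $\rho$ under $\fh$. Equation (\ref{detA}) and the value of the quadratic Casimir give
\begin{equation}
|\Pf\Pi|=\prod_\rho\nu_\rho^{\,n(\rho)},\qquad
\sum_\rho\nu_\rho\dim\rho=\frac{2T'\dim G}{\dim V'}\,\|v\|^2. \label{cas}
\end{equation}
Conjugate representations have equal $\nu_\rho$, by D-flatness.

Take $G_2$ with one $\mathbf 7$ and $w=\frac12m_0v^2$. Here $\fh=su(3)$ and $\fg/\fh=\mathbf 3+\bar{\mathbf 3}$. For real $v$, (\ref{cas}) gives $6\nu=4v^2$, so $P=3/(2v^2)$. The extremum is at $m_0v^2=2S$, and
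\begin{equation}
S^4=\tfrac34\,m_0q.
\end{equation}

Take $F_4$ with one $\mathbf{26}$, written as a traceless hermitian octonionic matrix $v=\mathrm{diag}(a_1,a_2,a_3)$, and $w=\frac12m_0\sum a_i^2$. Here $\fh=so(8)$, $N=6$ and $\kappa=\frac14$. The three eight-dimensional representations in $\fg/\fh$ become massless at $a_i=a_j$. For real $a_i$, (\ref{cas}) fixes $\nu=\frac12(a_i-a_j)^2$, so $P=8/\prod_{i<j}(a_i-a_j)^2$. The extremum is at $a=(x,0,-x)$ with $m_0x^2=3S$, and
\begin{equation}
S^9=\tfrac1{54}\,m_0^3q.
\end{equation}

In these two theories the pure glue scales are $m_0q$ and $m_0^3q$. We have thus recovered $\kappa(G_2)$ and $\kappa(F_4)$, which \cite{DHK} obtained from monopoles, using only $\kappa(SU(3))$ and $\kappa(Spin(8))$.

\paragraph{Chiral $E_6$.}
Take $n+1$ copies $v,u_1,\dots,u_n$ of the $\mathbf{27}$. Write them as complexified hermitian $3\times3$ octonionic matrices, with $\|v\|^2=\tr v^2$ for real $v$ and with cubic invariant $I(v)=\det v$. Let
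\[
W_{tree}=\lambda I(v)+\frac y2\sum_{k=1}^nI''(v)(u_k,u_k).
\]
The point $v=x\mathbf 1$ breaks $E_6$ to $F_4$, so $N=9$ and $\kappa=\frac1{54}$. The heavy vectors form a $\mathbf{26}$, of index $3$. From (\ref{cas}), $26\nu=\frac{52}3\cdot3|x|^2$, so $|\Pf\Pi|=8|x|^6$.

The quadratic term of $I(x\mathbf 1+u)$ is $\frac x2\big[(\tr u)^2-\tr u^2\big]$. Each $u_k$ therefore contains a $\mathbf{26}$ of mass $|yx|$, and $|\Pf\mathcal M|=|yx|^{3n}$. Hence
\[
\kappa P=\frac{y^{3n}I^{n-2}}{432}.
\]
For $n\neq2$ the extremum is at $\lambda I=(2-n)S$, and
\begin{equation}
W_{eff}=-(11-n)S(\log S-1)+S\log\left[\frac{q\,y^{3n}}{432}\Big(\frac{\lambda}{2-n}\Big)^{2-n}\right]. \label{e6}
\end{equation}
The value $C=11-n$ agrees with (\ref{anom}) for $r_i=\frac23$. The total index $T=3n+3$ exceeds $h=12$ once $n\ge4$. For $n=0$ we obtain $S^{11}=\lambda^2q/1728$.

\paragraph{$E_7$ with one $\mathbf{56}$.}
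This theory admits no mass term. Let $x,x'$ be the two $E_6$ singlets in the $\mathbf{56}$. Normalize the quartic invariant by $I=(xx')^2$ on their span, and take $w=\lambda I$. The point $|x|=|x'|$ breaks $E_7$ to $E_6$, so $N=12$ and $\fg/\fh=\mathbf 1+\mathbf{27}+\overline{\mathbf{27}}$.

The unit generator of the $U(1)$ has charges $\pm\sqrt{3/2}$ on $x$ and $x'$, so $\nu_{\mathbf 1}=3|x|^2$. The sum in (\ref{cas}) is $57|x|^2$, which leaves $\nu_{\mathbf{27}}=|x|^2$. Thus $P=I^{-3}$, the extremum is at $\lambda I=3S$, and
\begin{equation}
W_{eff}=-15S(\log S-1)+S\log\frac{\lambda^3q}{6^6}. \label{e7}
\end{equation}
We are not aware of earlier determinations of the constants in (\ref{e6}) and (\ref{e7}).

\section{Nonexistence of $W_{eff}(S,g,\Lambda)$}

We now fix the couplings $g$ and ask which vacua are stationary points of a glueball superpotential. By Theorem 1(a), along any family at fixed $g$,
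\begin{equation}
dW_{low}=S\,d\log q. \label{fixed}
\end{equation}
We need one more assumption.
\begin{itemize}
\item[(D)] When $q$ varies, $W_{low}$ satisfies a polynomial equation whose coefficients are single-valued functions of $q$.
\end{itemize}
This says that repeated $2\pi$ shifts of the theta angle produce only finitely many values of $W_{low}$. It holds whenever the vacua are determined by algebraic equations, and in particular for those of Theorem 2.

\paragraph{Theorem 3.}
\emph{Assume (D). Every vacuum with $S\neq0$ that belongs to a family along which $q$ varies at fixed $g$ is a stationary point of a glueball superpotential. The condition that $q$ varies cannot be dropped, even if the classical theory has a unique vacuum with all matter massive.}

\paragraph{Proof.}
Restrict the family to a disc through the vacuum on which $q$ is not constant, and let $S_0\neq0$ be the condensate at its center. If $S$ were constant, (\ref{fixed}) would give $W_{low}=S_0\log q+\text{const}$. This has infinitely many branches, contrary to (D).

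So $S-S_0=\zeta^p$ for some local coordinate $\zeta$ and some $p\ge1$. Then $\hat q$ and $W_{low}$ are convergent series in $(S-S_0)^{1/p}$, and (\ref{leg}) defines $W_{eff}$. Its derivative with respect to $S$ is $\log(q/\hat q)$, which vanishes at the vacuum.

For the second claim, take $SU(N_c)$ with $N_c\ge3$, one flavor and a singlet $Z$, and let
\begin{equation}
W_{tree}=m_0M+Z(M-a)^2+\frac{Z^2(M-a)^3}{4k},
\end{equation}
where $m_0$, $a$, $k$ and $m_0-k$ are nonzero. The equation for $Z$ is
\[
(M-a)^2\Big[1+\frac{Z(M-a)}{2k}\Big]=0.
\]
On the solution $Z=-2k/(M-a)$ we have $\partial W_{tree}/\partial M=m_0-k$. On the solution $M=a$ we have $\partial W_{tree}/\partial M=m_0$. Neither vanishes, so the only classical vacuum is $Q=\tilde Q=0$, $Z=2k/a$. All matter fields are massive there.

By Theorem 2, the other two conditions for a quantum vacuum with $M\neq0$ are
\[
M\frac{\partial W_{tree}}{\partial M}=S,\qquad S^{N_c-1}M=q.
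\]
The first solution gives $S=(m_0-k)M$ and
\begin{equation}
W_{eff}=ka-N_cS(\log S-1)+S\log\big[(m_0-k)q\big]. \label{cex}
\end{equation}
The second gives
\begin{equation}
M=a,\qquad S=m_0a,\qquad q=m_0^{N_c-1}a^{N_c},\qquad Z\text{ arbitrary}.
\end{equation}
At this one value of $q$ there is thus a line of supersymmetric vacua with $S\neq0$. They obey $S^{N_c}=m_0q$, so they are not stationary points of (\ref{cex}). The anomaly equations have no other solution for $S$ near $m_0a$, so no other glueball superpotential can contain them. \hfill$\square$

\medskip

The conjecture of \cite{N} therefore holds, except for vacua that exist only at isolated values of $\Lambda$. We add two remarks on the nature of the missing vacua.

First, they need not be conformal. Take $SU(6)$ with one three-index antisymmetric tensor. The point $v=s\,e_{123}+s'e_{456}$ leaves $SU(3)\times SU(3)$ unbroken, and (\ref{sun}) gives $\Pf\Pi=\pm(ss')^3$. The gauge transformation $e_i\to e_{i+3}$, $e_{i+3}\to-e_i$ for $i=1,2,3$ exchanges the two factors. It sends $(s,s')$ to $(-s',s)$, so $P(v_2)=-P(v_1)$. For three of the nine choices of cube roots, $F$ vanishes identically. This is the known branch with zero dynamical superpotential \cite{CSS,DMS}, and its relative sign has come out of (\ref{P}) automatically. Now add a $W_{tree}$ with a nondegenerate critical point at a nonzero value of the quartic invariant. On this branch the resulting vacua are massive and have $S=0$ for every $\Lambda$. They have no $W_{eff}$ in terms of the total $S$.

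Second, $C\le0$ is not by itself an obstruction. When $C=0$ in (\ref{form}), $W_{eff}$ is linear in $S$. It describes a line of vacua, parametrized by $S$, that exists when $cq=1$. An example is (\ref{e6}) with $n=11$. For negative $C$, take $N_f$ flavors of $SU(N_c)$ as $U$, a singlet $Z$ as $V'$, and $W_{tree}=yZ\tilde QQ-\mu^2Z$. Then $P=(yZ)^{N_f}$, and
\[
S^{N_c-N_f}=q\,\big(yN_f/\mu^2\big)^{N_f}.
\]
For $N_c<N_f<3N_c$ these are calculable vacua of an asymptotically free gauge theory with $C<0$.

\section{Summary and Discussion}

A single Ward identity determines the glueball superpotential from $\langle W_{tree}\rangle$, up to one number on each branch. It proves Nakayama's formula and the ILS principle without mass terms. Under (H1) and (H2), the ratio of Pfaffians (\ref{P}) supplies the remaining number, and (\ref{main}) gives the full function for any gauge group. Given (D), vacua with $S\neq0$ can escape this description only at isolated values of $\Lambda$, and we have shown that they sometimes do.

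Some questions remain open.
\begin{itemize}
\item Theorem 2 needs a splitting of the matter in which $V'$ leaves a non-abelian group unbroken. For $T'=h-1$ the gauge group is usually broken completely, and an instanton replaces the condensate. A uniform formula for that case, and for embeddings of higher index, would be the natural next step.
\item Theorem 1 constrains a branch with $S\neq0$ but does not assert that one exists. In particular, it does not decide whether the solution found in \cite{N} for the $SU(2)$ model with spin $\frac32$ matter \cite{ISS} is a true vacuum. That model lies outside the scope of Theorem 2.
\item Formula (\ref{main}) describes the vacua in $\Omega$. Vacua with $S=0$ at points of enhanced gauge symmetry, including the conformal ones, require other methods.
\end{itemize}

\end{document}
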